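\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title{On the complex zeros of multi-spin systems and the hardness of approximating their partition functions}
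\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that complex zeros mark a computational threshold for spin systems with any number of spins. Fix $q\geq 2$ and $\Delta\geq 3$, and consider the largest connected open set of complex symmetric $q\times q$ matrices that contains the all-ones matrix and on which no graph of maximum degree at most $\Delta$ has a vanishing partition function. On this set Barvinok's interpolation method approximates the partition function in polynomial time. We prove that arbitrarily close to every boundary point of its closure there is an open set of matrices for which approximation on the same graphs is \#P-hard. We prove the same for every positive matrix at which some sequence of these graphs has a phase transition.
\end{abstract}
\maketitle

\section{Introduction}
Assign one of $q$ spins to each vertex of a graph $G=(V,E)$, and let a symmetric $q\times q$ matrix $A$ describe the interaction between adjacent spins. The total weight of all assignments is
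\begin{equation}
Z_G(A)=\sum_{\sigma:V\to[q]}\ \prod_{ab\in E}A_{\sigma(a)\sigma(b)},
\end{equation}
known as the \emph{partition function} of the spin system, or the \emph{graph homomorphism partition function}. Special cases include the number of proper colourings, the number of independent sets and the partition functions of the Ising and Potts models. Cai, Chen and Lu~\cite{CCL} showed that computing it exactly is \#P-hard unless $A$ has a very special form.

The complex zeros of $Z_G$ have been linked to phase transitions since the work of Yang and Lee~\cite{YL}. They also govern Barvinok's interpolation method~\cite{Bar}. As refined by Patel and Regts~\cite{PR17}, this method approximates $Z_G(A)$ in polynomial time on graphs of bounded degree, provided that a zero-free region connects $A$ to the all-ones matrix $J$. Barvinok and Sober\'on~\cite{BS} proved that a polydisk around $J$ is such a region.

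We are concerned with the converse: when zeros stop the method, does the problem become hard? For graphs of bounded degree this is known for the matching polynomial~\cite{BGGSmatch}, for the ferromagnetic Ising model in a complex field~\cite{BGPR} and for the independence polynomial~\cite{BGGSind,dB}. For the Ising model with a non-real edge interaction other than $\pm\ii$, Galanis, Goldberg and Herrera-Poyatos~\cite{GGH} showed that a zero for maximum degree $\Delta-1$ gives hardness for maximum degree $\Delta$. Each of these proofs studies the dynamics of one ratio of partition functions on the Riemann sphere. With three or more spins one ratio no longer suffices. Hardness is known for various real multi-spin systems, see for example~\cite{GSV}, but we know of no result deriving it from zeros for general spin systems. Buys, Galanis, Patel and Regts~\cite{BGPR} describe a general theory as elusive, and Patel and Regts~\cite[Section~5.2]{PR22} pose the problem of understanding the phenomenon in general.

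We answer the question affirmatively in the space of all interaction matrices, for every number of spins and every degree bound $\Delta\geq3$. There is no loss in the degree, and the proof needs no information about where the zeros are.

\subsection{Our contributions}
Throughout we fix $q\geq2$ and $\Delta\geq3$. All graphs are finite and simple and have maximum degree at most $\Delta$. Let $\cS\cong\C^m$, with $m=q(q+1)/2$, be the space of complex symmetric $q\times q$ matrices. A matrix is \emph{algebraic} if its entries are. Each algebraic $A\in\cS$ gives two computational problems.

\medskip
\begin{tabular}{rl}
Name: & \textsc{Approx-Abs}$(A)$\\
Input: & A graph $G$ of maximum degree at most $\Delta$.\\
Output: & A rational number within a factor $2$ of $|Z_G(A)|$.
\end{tabular}

\medskip
\begin{tabular}{rl}
Name: & \textsc{Approx-Arg}$(A)$\\
Input: & A graph $G$ of maximum degree at most $\Delta$.\\
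Output: & A rational number within $\pi/4$ of an argument of $Z_G(A)$.
\end{tabular}

\medskip
\noindent If $Z_G(A)=0$, then any output is allowed. We define
\begin{align*}
\cZ&:=\{A\in\cS\mid Z_G(A)=0\text{ for some graph }G\},\\
\cU&:=\text{the connected component of $\cS\setminus\overline{\cZ}$ that contains $J$}.
\end{align*}
For algebraic $A\in\cU$ the interpolation method~\cite{Bar,PR17}, applied along a polynomial path from $J$ to $A$ inside $\cU$, gives a fully polynomial time approximation scheme (FPTAS) for $Z_G(A)$.

Call an open set $O\subseteq\cS$ \emph{hard} if both problems above are \#P-hard for every algebraic $A\in O$. The \emph{hardness locus} $\cH$ is the union of all hard open sets. Call a subset of $\cS$ \emph{negligible} if it is covered by countably many real submanifolds of real codimension at least two. Our main result is the following.

\begin{theorem}\label{thm:main}
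Every boundary point of $\overline{\cU}$ lies in $\overline{\cH}$. More precisely, if a connected open set $W\subseteq\cS$ meets $\cU$ and is disjoint from $\cH$, then $W\setminus\cU$ is negligible.
\end{theorem}

Thus, unless $\mathrm{FP}=\#\mathrm{P}$, the set $\cU$ differs by a negligible set from the component of $\cS\setminus\overline{\cH}$ containing $J$. In this sense the interpolation method is optimal. For the polydisks $D(\delta)=\{A\in\cS\mid |A_{jl}-1|<\delta\text{ for all }j,l\}$ considered in~\cite{BS} we obtain a sharp threshold.

\begin{corollary}
Let $\delta^*$ be the supremum of those $\delta$ for which $D(\delta)\subseteq\overline{\cU}$. There is an FPTAS for every algebraic matrix in a dense open subset of $D(\delta^*)$. For every $\delta>\delta^*$ the polydisk $D(\delta)$ contains a non-empty hard open set.
\end{corollary}
\begin{proof}
For the first statement take $D(\delta^*)\cap\cU$. For $\delta>\delta^*$ the connected set $D(\delta)$ meets both $\overline{\cU}$ and its complement, so it contains a boundary point of $\overline{\cU}$.
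\end{proof}

Our second result concerns phase transitions in the physical sense. It applies at any distance from $\cU$.

\begin{theorem}\label{thm:phase}
Let $A_*\in\cS$ have positive entries, and let $(G_n)$ be a sequence of connected graphs with $|V(G_n)|\to\infty$. Suppose that the free energy
\[
f(A)=\lim_{n\to\infty}\frac{\log Z_{G_n}(A)}{|V(G_n)|}
\]
exists for all real $A\in\cS$ near $A_*$ and is not real analytic at $A_*$. Then $A_*\in\overline{\cH}$.
\end{theorem}

For example, the theorem applies to the ferromagnetic Potts model at low temperature on hexagonal tori. On regular graphs an external field can be absorbed into $A$, and Peierls' argument shows that $f$ is not differentiable in that direction. In particular $\cH$ is non-empty, so $\cU$ is not dense unless $\mathrm{FP}=\#\mathrm{P}$.

\subsection*{Organization and approach}
A long path acts approximately as the projection onto the dominant eigenvector $u$ of $A$. We say that \emph{cancellation} occurs at $A$ if the vector of conditional partition functions at the root of some graph is orthogonal to $u$. The precise definition is in Section~\ref{sec:prel}.

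In Section~\ref{sec:zeros} we show that large connected graphs have essentially no zeros in a region around $J$ without cancellation. The plan of passing from zeros to hardness through normal families is due to de Boer, Buys, Guerini, Peters and Regts~\cite{dB}. Where they use Montel's theorem, we use the theorem of Fujimoto and Green on curves omitting hyperplanes. We then derive decay of correlations from normality, following an idea of Regts~\cite{Reg}. This lets us free a vertex degree far away from a given edge, and it is the reason that we lose nothing in $\Delta$. In Section~\ref{sec:phase} we show that phase transitions force cancellation.

In Section~\ref{sec:hard} we prove that cancellation implies hardness. The main point is that a gadget whose dominant term cancels behaves like a vertex of the monomer--dimer model, whatever the spin system. To obtain open sets of hard matrices we use a dual, higher-dimensional form of the covering argument of Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite[Lemma~2.8]{BGGSind}, of which~\cite{BPR} gives a corrected version. As in~\cite{BHR,BPR}, the covering comes from sums of points on a spiral.

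\section{Preliminaries}\label{sec:prel}
For $x,x'\in\C^q$ we write $\ip{x}{x'}=\sum_s x(s)x'(s)$, without complex conjugation, and we use the same notation for matrices. Orthogonality refers to this bilinear form. We write $x\circ x'$ for the entrywise product, $\one$ for the all-ones vector, $[x]$ for the point of projective space given by $x\neq0$, and $\|\cdot\|$ for the Euclidean norm. A symmetric matrix with distinct eigenvalues has an orthonormal eigenbasis, which is unique up to order and signs and is locally holomorphic in the matrix.

A proper analytic subset of a connected open set is negligible. Removing a relatively closed negligible set from a connected open set leaves a connected dense subset.

\subsection{Gadgets}
A \emph{gadget} is a graph with distinct marked vertices $p_1,\dots,p_r$, called \emph{ports}, such that every port has degree at most $\Delta-1$ and every component contains a port. Its \emph{tensor} is the multilinear form
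\[
P(x^1,\dots,x^r)=\sum_{\sigma:V\to[q]}\ \prod_{ab\in E}A_{\sigma(a)\sigma(b)}\prod_{j=1}^r x^j(\sigma(p_j)).
\]
Identifying a port with a degree-one port of another gadget respects the degree bound and contracts the two tensors. A gadget $H$ with one port is a \emph{rooted graph}. It is connected, and its \emph{root vector} $z_H=z_H(A)$ is defined by $P(x)=\ip{z_H}{x}$.

We use two \emph{links}. The first is a single edge. The second is a path of length two with a pendant edge at its middle vertex. In both cases the ports are the ends of the path, and the tensors are the symmetric matrices
\[
T_1(A)=A\qquad\text{and}\qquad T_2(A)=A\diag(A\one)A.
\]
For $T\in\{T_1,T_2\}$, a \emph{chain} of length $k\geq1$ consists of $k$ copies of the link in series. Its ports have degree one and its matrix is $T^k$. Unmarking one port gives a rooted graph with root vector $T^k\one$. To \emph{close} a port means to attach such a rooted graph to it and to unmark it.

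Let $\Lambda_0=\diag(1,2,\dots,q)$, and note that $T_2(\Lambda_0)=\Lambda_0^3$.

\begin{lemma}\label{lem:diagonal}
Let $H$ be a rooted graph.
\begin{itemize}
\item[(a)] The set $\{A\mid z_H(A)=0\}$ has complex codimension at least two.
\item[(b)] Let $T\in\{T_1,T_2\}$ have distinct eigenvalues on a ball in $\cS$, and let $u$ be a holomorphic eigenvector with $\ip uu=1$. Then $\ip{z_H}{u}$ does not vanish identically.
\end{itemize}
\end{lemma}
\begin{proof}
Since $H$ is connected, $z_H(s)=\lambda_s^{|E(H)|}$ when $A=\diag(\lambda_1,\dots,\lambda_q)$. A common factor of the entries of $z_H$ therefore restricts to a non-zero constant on the diagonal matrices. It is homogeneous, so it is constant. This proves (a).

The set on which $T(A)$ has distinct eigenvalues is connected and contains $\Lambda_0$. Continuing $u$ analytically to $\Lambda_0$ gives a coordinate vector $\pm e_s$, and $\ip{z_H(\Lambda_0)}{e_s}\neq0$. This proves (b).
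\end{proof}

\subsection{Good matrices and cancellation}
We need one fixed gadget $Y$. Take a path with vertices $r_2,\dots,r_q$. For each $b\in\{2,\dots,q\}$ take a complete binary tree with eight leaves and join its top vertex to $r_b$. Replace this joining edge by a chain of length $k_b$, and replace every other edge by a chain of length $k_1$. The ports of $Y$ are $r_2$ and the $8(q-1)$ leaves of the binary trees. The tensor of $Y$ depends only on the matrix $T$ of the link.

Let $u_1,\dots,u_q$ be an orthonormal eigenbasis of $T$. Let $y\in\C^q$ be the vector obtained at $r_2$ by putting $u_1$ at all leaves. Let $y^{b}$ be the vector obtained when one leaf of the tree attached to $r_b$ receives $u_2$ instead. By symmetry it does not matter which leaf.

\begin{lemma}\label{lem:generic}
There are positive integers $k_1,\dots,k_q$ and an algebraic hypersurface $F\subset\cS$ such that every matrix $T\in\cS\setminus F$ has distinct non-zero eigenvalues and satisfies the following, for each ordering of its orthonormal eigenbasis.
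\begin{itemize}
\item[(G1)] $\ip{\one}{u_j}\neq0$ and $\ip{u_1\circ T\one}{u_j}\neq0$ for all $j$.
\item[(G2)] $\ip{y}{u_1}\neq0$, and $y,y^2,\dots,y^q$ form a basis of $\C^q$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $T=R\diag(\tau)R^{\mathsf T}$, where $R\in \mathrm{SO}_q(\C)$ has columns $u_1,\dots,u_q$. Every symmetric matrix with distinct eigenvalues has this form, for any order of its eigenvalues. Each condition says that some polynomial on $\mathrm{SO}_q(\C)\times\C^q$ is non-zero, and none is affected by changing the sign of a column. This variety is irreducible of dimension $m$, so the image of a proper subvariety lies in a hypersurface of $\cS$. It therefore suffices to satisfy each condition separately at one point.

For the first part of (G1) take $R=I$. For the second take $\tau=(1,0,\dots,0)$ and $u_1=(3e_1+4e_2)/5$, and if $j\geq2$ take $u_j=(4e_1-3e_2)/5$.

For (G2) put $w=u_1^{\circ8}$ and $w'=u_2\circ u_1^{\circ7}$, and write $w_j=\ip w{u_j}$ and $w'_j=\ip{w'}{u_j}$. We first choose $R$ such that $u_1$ has no zero entry and
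\[
w_1\neq0,\qquad \sum_s u_1(s)^q\neq0,\qquad d_b:=w_1w'_b-w'_1w_b\neq0\quad(2\leq b\leq q).
\]
Again these can be checked separately. Taking $u_1=\one/\sqrt q$ deals with everything except $d_b$ for $b\geq3$. For such $b$ put $p=(e_1-e_2)/\sqrt2$ and take
\[
u_1=(e_1+e_2)/\sqrt2,\qquad u_2=(p+e_3)/\sqrt2,\qquad u_b=(p-e_3)/\sqrt2.
\]
Then $w$ and $w'$ are positive multiples of $u_1$ and $p$, so $d_b>0$.

Now replace each $T^{k_b}$ in the tensor of $Y$ by an arbitrary matrix $\Theta_b$ that is diagonal in the basis $(u_j)$. Then $\ip y{u_1}\det(y,y^2,\dots,y^q)$ is a polynomial in the eigenvalues of $\Theta_1,\dots,\Theta_q$. We claim that it is not the zero polynomial. Take $\Theta_1=I$ and $\Theta_b=u_1u_1^{\mathsf T}+\varepsilon u_bu_b^{\mathsf T}$ for $b\geq2$. Then $y$ is the entrywise product of the vectors $\Theta_bw$ with $b\geq 2$. Hence $\ip y{u_1}\to w_1^{q-1}\sum_su_1(s)^q$ as $\varepsilon\to0$. With entrywise division,
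\[
\frac{y^b}{y}=\frac{w'_1u_1+\varepsilon w'_bu_b}{w_1u_1+\varepsilon w_bu_b}
=\frac{w'_1}{w_1}\one+\varepsilon\frac{d_b}{w_1^2}\cdot\frac{u_b}{u_1}+O(\varepsilon^2).
\]
The vectors $\one,u_2/u_1,\dots,u_q/u_1$ form a basis, so the claim follows by taking $\varepsilon\neq0$ small.

Finally, let $\tau_1,\dots,\tau_q$ be distinct primes. The points $(\tau_1^k,\dots,\tau_q^k)$ with $k\geq1$ are Zariski dense in $\C^q$. So the polynomial is non-zero at $\Theta_b=T^{k_b}$ for suitable $k_1,\dots,k_q$.
\end{proof}

We fix $k_1,\dots,k_q$ and $F$ from now on. A matrix $T\in\cS\setminus F$ is \emph{good} if its eigenvalues can be ordered so that
\[
|\tau_1|>|\tau_2|>\dots>|\tau_q|\qquad\text{and}\qquad\theta:=\tau_2/\tau_1\notin\R.
\]
For a good matrix we always use this order, and we write $u=u_1$, $v=u_2$ and $K=T/\tau_1$. By (G1) we can define
\begin{equation}\label{eq:power}
x^{(n)}:=\frac{K^n\one}{\ip\one u}=u+O(|\theta|^n).
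\end{equation}
The estimate is locally uniform. For a link $T$ let $\cO_T$ be the open set of those $A$ for which $T(A)$ is good. The complement of $\cO_T$ contains real hypersurfaces, and the second link is there to get past them.

\begin{lemma}\label{lem:X}
The closed set $X:=\cS\setminus(\cO_{T_1}\cup\cO_{T_2})$ is negligible.
\end{lemma}
\begin{proof}
At $\Lambda_0$ the differential of $T_2$ is given by
\[
d(T_2)_{ss}=s^2\Big(3\,dA_{ss}+\sum_{t\neq s}dA_{st}\Big),\qquad d(T_2)_{st}=(s^2+t^2)\,dA_{st}\quad(s\neq t).
\]
It is invertible, so $T_2^{-1}(F)$ is a proper algebraic subset of $\cS$.

Let $\Omega$ be the set on which both $T_1(A)$ and $T_2(A)$ have distinct non-zero eigenvalues. It is connected and contains $\Lambda_0$. On a small ball in $\Omega$ let $g_1$ be a ratio of two different eigenvalues of $T_1(A)$, and let $g_2$ be such a ratio for $T_2(A)$. We claim that $dg_1\wedge dg_2\not\equiv0$. Otherwise analytic continuation gives two such ratios with dependent differentials at $\Lambda_0$. There we have
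\[
d\log g_1=\frac{dA_{jj}}{j}-\frac{dA_{ll}}{l},\qquad d\log g_2=\frac{d(T_2)_{ss}}{s^3}-\frac{d(T_2)_{tt}}{t^3}
\]
for some $j\neq l$ and $s\neq t$. These forms are independent, because $dA_{st}$ has coefficient $1/s-1/t$ in the second. This proves the claim.

So $(g_1,g_2)$ is a submersion outside a proper analytic subset of the ball. The set on which each of $g_1,g_2$ is real or of modulus one is therefore negligible. Countably many such sets, together with $F$ and $T_2^{-1}(F)$, cover $X$.
\end{proof}

\begin{definition}
The \emph{cancellation locus} $\cC$ consists of those $A$ for which there are a link $T$ and a rooted graph $H$ such that $A\in\cO_T$ and $\ip{z_H}{u}=0$ at $A$.
\end{definition}

Both of our theorems rest on the next result, which we prove in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:cancel}
We have $\cC\subseteq\overline{\cH}$.
\end{theorem}

\subsection{Normal families}
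A family of holomorphic maps from an open set to a projective space is \emph{normal} if every sequence in it has a locally uniformly convergent subsequence. This is a local property. We use the following form of Zalcman's lemma, together with a generalization of Picard's theorem.

\begin{theorem}[{\cite[Theorem~3.1]{AK}, \cite[Theorem~2.5]{TTH}}]\label{thm:zalcman}
Suppose that a family of holomorphic maps from an open set $O\subseteq\C^m$ to $\PP^{q-1}$ is not normal. Then there are maps $\varphi_n$ in the family, points $A_n\to A_*\in O$ and vectors $\xi_n\to0$ such that the maps $t\mapsto\varphi_n(A_n+t\xi_n)$ converge locally uniformly to a non-constant holomorphic map $\C\to\PP^{q-1}$.
\end{theorem}

\begin{theorem}[Fujimoto~\cite{Fuj}, Green~\cite{Gre}]\label{thm:green}
A holomorphic map $\C\to\PP^{q-1}$ that omits $2q-1$ hyperplanes in general position is constant.
\end{theorem}

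We also use Hurwitz's theorem: if holomorphic functions $g_n$ converge locally uniformly to $g\not\equiv0$ on a connected open set, then every zero of $g$ is a limit of zeros of the $g_n$. We apply it to maps into projective space by passing to an affine chart.

\section{Cancellation, normality and zeros}\label{sec:zeros}
In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:cancel} and the following proposition.

\begin{proposition}\label{prop:finite}
Let $W\subseteq\cS$ be a connected open set that contains $J$ and is disjoint from $\cC$. Then every point of $W\setminus X$ has a neighbourhood in which $Z_G$ has a zero for only finitely many connected graphs $G$.
\end{proposition}

We fix such a set $W$ until the proposition is proved.

\subsection{Absence of cancellation implies normality}
\begin{lemma}\label{lem:normal}
The maps $A\mapsto[z_H(A)]$, with $H$ ranging over all rooted graphs, form a normal family on $W\setminus X$.
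\end{lemma}
\begin{proof}
It suffices to work on $O=W\cap\cO_T$ for one link $T$. There $\ip{z_H}u\neq0$, so the maps are well defined. Put $h_k=T^k(u\circ T\one)$. Given $H$, join its root to a new root by a chain of length $k$, and attach a pendant chain of length one to the new root. The new root has degree two, and the new root vector is $T^kz_H\circ T\one$. As $O$ is disjoint from $\cC$,
\begin{equation}\label{eq:omit}
\ip{z_H}{h_k}=\ip{T^kz_H\circ T\one}{u}\neq0\qquad\text{on $O$, for all $k\geq1$.}
\end{equation}

Suppose that the family is not normal, and let $A_*$ and $g:\C\to\PP^{q-1}$ be the point and the limit map given by Theorem~\ref{thm:zalcman}. By (G1), $h_k(A_*)=\sum_jc_j\tau_j^ku_j$ with all $c_j\neq0$. The $\tau_j$ are non-zero and have distinct moduli, so each proper subspace of $\C^q$ contains $h_k(A_*)$ for only finitely many $k$. We can therefore pick $3q-2$ of these vectors, one after another, so that any $q$ of them are independent. The hyperplanes orthogonal to them are in general position.

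By~\eqref{eq:omit} and Hurwitz's theorem, each of these hyperplanes either contains the image of $g$ or is omitted by $g$. At most $q-1$ of them contain it. So $g$ omits $2q-1$ of them, contradicting Theorem~\ref{thm:green}.
\end{proof}

\begin{remark}
This proof uses only that $W$ is open and disjoint from $\cC$. Hence every point outside $X$ at which the maps $[z_H]$ fail to be normal lies in $\overline{\cC}$, and so in $\overline{\cH}$. This is an analogue for $q$ spins of the theorem in~\cite{dB} that activity implies hardness.
\end{remark}

The matrix $J$ lies in $X$, so we treat its neighbourhood separately. We use the following result of Barvinok and Sober\'on~\cite[Theorem~1.6]{BS}. If each edge of a graph carries its own symmetric matrix, and all entries are within $\delta_0=0.35/\Delta$ of $1$, then the partition function is non-zero.

\begin{lemma}\label{lem:nearJ}
There are a ball $N\subseteq W$ around $J$ and a constant $C$ such that the tensor of every gadget with one or two ports satisfies $0<\|P\|\leq C|P(\one,\dots,\one)|$ on $N$. Moreover, the Taylor expansion of $P/P(\one,\dots,\one)$ at $J$ up to order $r$ depends only on the part of the gadget within distance $r$ of the ports.
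\end{lemma}
\begin{proof}
Take $N\subseteq D(\delta_0)$. Attach to a port a pendant edge carrying the matrix $J+\diag(\varepsilon)$, where $|\varepsilon(s)|\leq\delta_0$ for all $s$. This puts the vector $q\one+\varepsilon$ at the port. So $P$ does not vanish when all its arguments are of this form. A linear form $\ell$ that vanishes at none of the vectors $q\one+\varepsilon$ satisfies $\delta_0\sum_s|\ell(e_s)|<q|\ell(\one)|$. For one port this is the required bound. For two ports, apply it to $P(\cdot,q\one)$, to each $P(\cdot,q\one+\delta_0e_s)$ and to $P(q\one,\cdot)$.

For the second statement give each edge $e$ its own matrix $J+B_e$. Consider a monomial in the entries of the $B_e$ that involves exactly the edges of a set $E'$. Its coefficient in $P/P(\one,\dots,\one)$ is unchanged if we put $B_e=0$ for $e\notin E'$, which amounts to deleting those edges. Components without a port then cancel from the quotient. So the coefficient depends only on $E'$ and the ports, and it is zero unless every component formed by $E'$ contains a port. If the monomial has degree at most $r$, such a set $E'$ lies within distance $r$ of the ports.
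\end{proof}

Put $W_0=(W\setminus X)\cup N$. This open set is connected by Lemma~\ref{lem:X}, and the maps $[z_H]$ form a normal family on it by Lemmas~\ref{lem:normal} and~\ref{lem:nearJ}.

\begin{lemma}\label{lem:bound}
Let $A_*\in W\cap\cO_T$. There are a neighbourhood $O$ of $A_*$, an integer $k\geq1$ and a constant $C$ such that the tensor of every gadget with one or two ports satisfies
\[
0<\|P\|\leq C\,|P(T^k\one,\dots,T^k\one)|\qquad\text{on }O.
\]
\end{lemma}
\begin{proof}
We first claim that $\|z_H\|\leq C|\ip{z_H}u|$ near $A_*$, uniformly in $H$. Otherwise there are rooted graphs $H_n$ and points $A_n\to A_*$ at which $|\ip{z_{H_n}}u|/\|z_{H_n}\|\to0$. Passing to subsequences, we may assume that $[z_{H_n}]\to\varphi$ and $[T^n\one]\to\psi$ on $W_0$. By~\eqref{eq:power} we have $\psi=[u]$ near $A_*$, so $\ip\varphi\psi$ vanishes at $A_*$. On the other hand $\varphi(J)=\psi(J)=[\one]$. Hence $\{\ip\varphi\psi=0\}$ is a proper analytic subset of the connected set $W_0$, and it has empty interior. By Hurwitz's theorem $\ip{z_{H_n}}u$ has a zero near $A_*$ for large $n$. This contradicts $W\cap\cC=\emptyset$ and proves the claim.

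By~\eqref{eq:power} the claim remains true, with another constant, if we replace $u$ by $x=T^k\one$ for a large fixed $k$. This settles the case of one port. It also settles disconnected gadgets with two ports, whose tensors are products of two root vectors.

For a connected gadget with two ports, $P(x,\cdot)$ and $P(\cdot,T^j\one)$ for $j=1,\dots,q$ are tensors of rooted graphs. Hence
\[
0<\|P(\cdot,T^j\one)\|\leq C|P(x,T^j\one)|\leq C^2\|T^j\one\|\,|P(x,x)|.
\]
The vectors $T\one,\dots,T^q\one$ form a basis by (G1) and Vandermonde's determinant. The lemma follows after shrinking $O$.
\end{proof}

\subsection{Normality excludes zeros of large graphs}
For a connected graph $G$ and an edge $e$, let $M_{G,e}$ be the tensor of the gadget $G-e$ whose ports are the ends of $e$. Viewing it as a matrix, we have
\[
Z_G(A)=\ip{M_{G,e}(A)}{A}.
\]
By Lemmas~\ref{lem:nearJ} and~\ref{lem:bound} and Montel's theorem on locally bounded families, the maps $[M_{G,e}]:W_0\to\PP^{q^2-1}$ are well defined and form a normal family.

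\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose that the statement fails at $A_*\in W\cap\cO_T$. Then there are connected graphs $G_n$ with $|V(G_n)|\to\infty$ and points $A_n\to A_*$ with $Z_{G_n}(A_n)=0$. As degrees are bounded, $G_n$ has edges $e_n$ and $e'_n$ whose distance tends to infinity.

Take $O$ and $k$ from Lemma~\ref{lem:bound}. Let $H_n$ be the component of $G_n-e'_n$ that contains $e_n$, rooted at an end of $e'_n$. Let $G'_n$ be obtained by closing this root with a chain of length $k$. Then
\begin{equation}\label{eq:nonzero}
\ip{M_{G'_n,e_n}(A)}{A}=Z_{G'_n}(A)=\ip{z_{H_n}}{T^k\one}\neq0\qquad\text{for }A\in O.
\end{equation}

Pass to a subsequence along which $[M_{G_n,e_n}]$ and $[M_{G'_n,e_n}]$ both converge on $W_0$. The two gadgets agree on neighbourhoods of their ports whose radius tends to infinity. By Lemma~\ref{lem:nearJ} the two limits have the same Taylor series at $J$. Since $W_0$ is connected, they are the same map $\mu$.

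We have $\mu(J)=[J]$, so $\ip{\mu(A)}A$ does not vanish at $J$. It therefore does not vanish identically near $A_*$. By~\eqref{eq:nonzero} and Hurwitz's theorem it does not vanish at $A_*$. But $\ip{M_{G_n,e_n}(A_n)}{A_n}=0$ for all $n$, and in the limit $\ip{\mu(A_*)}{A_*}=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that $\cC\subseteq\overline{\cZ}$. Indeed, $\ip{z_H}{x^{(n)}}$ is a non-vanishing multiple of the partition function of a graph, and it converges to $\ip{z_H}u$ locally uniformly on $\cO_T$. The inclusion now follows from Lemma~\ref{lem:diagonal}(b) and Hurwitz's theorem.

Let $W$ be as in the theorem. It is disjoint from $\cC$ by Theorem~\ref{thm:cancel}. So Proposition~\ref{prop:finite} applies to the connected open set $W'=W\cup\cU$. Partition functions factor over components, and hence $\overline{\cZ}\cap W'\subseteq X\cup\cZ$. The set $\cZ$ is a countable union of hypersurfaces, so $\overline{\cZ}\cap W'$ is negligible by Lemma~\ref{lem:X}. Thus $W'\setminus\overline{\cZ}$ is connected. It contains $J$, so it lies in $\cU$. Therefore $W\setminus\cU$ is negligible.

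In particular, if a ball around a point of $\overline{\cU}$ is disjoint from $\cH$, then it is contained in $\overline{\cU}$. Its centre is then not a boundary point of $\overline{\cU}$.
\end{proof}

\section{Phase transitions force cancellation}\label{sec:phase}
Here we deduce Theorem~\ref{thm:phase} from Theorem~\ref{thm:cancel}. We only need the link $T_1(A)=A$.

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Suppose that $A_*\notin\overline{\cH}$. By Theorem~\ref{thm:cancel}, $A_*$ has a bounded connected open neighbourhood $B$ that is disjoint from $\cC$. We choose $B$ so that every irreducible component of $F\cap B$ passes through $A_*$. By the Perron--Frobenius theorem we may also assume that every $A\in B$ has a simple eigenvalue of strictly largest modulus. Its normalized eigenvector $u$ can be taken holomorphic on $B$ and positive at real points.

We claim that $g=\ip{z_H}u$ has no zero in $B$, for any rooted graph $H$. Otherwise let $D$ be an irreducible component of its zero set. Since $g(A_*)>0$, the hypersurface $D$ is not contained in $F$. No point of $D\setminus F$ is good, since it would lie in $\cC$. So at each such point some ratio of two different eigenvalues is real or has modulus one. Non-constant holomorphic functions are open. Hence some ratio $\tau_j/\tau_l$ equals a constant $c\neq0$ on a non-empty open piece of the smooth part of $D\setminus F$.

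On a small part of this piece write $A=R\diag(\tau)R^{\mathsf T}$ holomorphically, with $Re_1=u$. This lifts it to an open subset of $\mathrm{SO}_q(\C)\times\{\tau\mid\tau_j=c\tau_l\}$, which is a smooth irreducible variety of dimension $m-1$. The polynomial $\ip{z_H(R\diag(\tau)R^{\mathsf T})}{Re_1}$ therefore vanishes on the whole variety. But for $R=I$ it equals $\tau_1^{|E(H)|}$. This contradiction proves the claim.

If $G_n$ is a tree, let $H_n$ be $G_n$ rooted at a leaf. Otherwise obtain $H_n$ by deleting an edge of a cycle and taking one of its ends as the root. For real $A$ near $A_*$ the quotient $\ip{z_{H_n}}u/Z_{G_n}(A)$ lies between two positive constants.

We finish with the argument of Yang and Lee~\cite{YL}. On a ball around $A_*$ the functions $|V(G_n)|^{-1}\log\ip{z_{H_n}}u$ are holomorphic by the claim, where we take the branch that is real at $A_*$. Their real parts are uniformly bounded above and their values at $A_*$ are bounded. So a subsequence converges to a holomorphic function, which agrees with $f$ at real points. Thus $f$ is real analytic at $A_*$, contrary to the assumption.
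\end{proof}

\section{Cancellation implies hardness}\label{sec:hard}
In this section we prove Theorem~\ref{thm:cancel}. We reduce from the matching polynomial at $-1$. For a graph $\Gamma$ put $\nu(\Gamma)=\sum_M(-1)^{|M|}$, where the sum is over all matchings of $\Gamma$.

\begin{theorem}[{\cite[Theorems~1 and~2]{BGGSmatch}}]\label{thm:matching}
For graphs $\Gamma$ of maximum degree at most three with $\nu(\Gamma)\neq0$, it is \#P-hard to approximate $|\nu(\Gamma)|$ within a factor $1.01$, and it is \#P-hard to determine the sign of $\nu(\Gamma)$.
\end{theorem}

The reduction goes roughly as follows. Replace each vertex of $\Gamma$ by a gadget and each edge by a chain of length $2k$. Up to a scalar, the matrix of the chain is $uu^{\mathsf T}+\theta^{2k}vv^{\mathsf T}+\cdots$. If the tensor of the gadget vanishes at $(u,\dots,u)$, then every vertex needs an edge that carries another eigenvector. The cheapest choice is a single edge carrying $v$, so the leading terms correspond to perfect matchings. Changing the value at $(u,\dots,u)$ from $0$ to a suitable multiple of $\theta^k$ allows unmatched vertices and produces $\nu(\Gamma)$.

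In Section~\ref{sec:null} we find such a gadget. In Section~\ref{sec:tune} we tune its value at $(u,\dots,u)$ with exponential precision, for all matrices in an open set. In Section~\ref{sec:reduction} we carry out the reduction.

\subsection{Null gadgets}\label{sec:null}
Number the leaves of the complete binary tree of depth three by $1,\dots,8$ from left to right. Its automorphism group is transitive on the leaves, and the subgroup fixing each of $5,\dots,8$ is transitive on $1,\dots,4$. Consider a gadget with eight ports whose tensor $P$ is invariant under this group for all $A$. We call it \emph{null} at $A\in\cO_T$ if
\[
P(u,u,\dots,u)=0\qquad\text{and}\qquad P(v,u,\dots,u)\neq0.
\]

\begin{lemma}\label{lem:null}
Arbitrarily close to every point of $\cC$ there is a matrix at which some gadget is null.
\end{lemma}
\begin{proof}
Suppose that $\ip{z_H}u=0$ at $A_*\in\cO_T$. By Lemma~\ref{lem:diagonal} we may move $A_*$ slightly within the zero set of $\ip{z_H}u$ and assume that $z_H(A_*)\neq0$.

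Join the root of $H$ to the port $r_2$ of $Y$ by a chain of length $k$, and keep the leaves of $Y$ as ports. With $u$ at every port, the tensor has the value $\tau_1^kg_k$, where $g_k=\ip{K^kz_H}{y}$. Near $A_*$ the functions $g_k$ converge uniformly to $\ip{z_H}u\ip uy$. This limit vanishes at $A_*$, but not identically, by Lemma~\ref{lem:diagonal}(b) and (G2). So for large $k$ we have $g_k\not\equiv0$, and $g_k$ has a zero $A'$ as close to $A_*$ as we like. At $A'$ the vector $K^kz_H$ is non-zero and orthogonal to $y$. By (G2) there is a $b$ with $\ip{K^kz_H}{y^b}\neq0$ at $A'$.

Close all leaves outside the tree attached to $r_b$ with chains of length $n$. This gives a gadget with eight ports and the required symmetry. Up to a non-vanishing holomorphic factor, its tensor $P_n$ satisfies
\[
P_n(u,\dots,u)\to g_k\qquad\text{and}\qquad P_n(v,u,\dots,u)\to\ip{K^kz_H}{y^b}
\]
uniformly near $A'$, by~\eqref{eq:power}. By Hurwitz's theorem the gadget is null at a point close to $A'$ when $n$ is large.
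\end{proof}

\subsection{Exponential precision}\label{sec:tune}
Fix a gadget with tensor $P$ that is null at $A_0\in\cO_T$. For a vector $a$ we write $a_j=\ip a{u_j}$ for its coordinates in the eigenbasis. The aim of this subsection is the following result.

\begin{proposition}\label{prop:tune}
There are a neighbourhood $O\subseteq\cO_T$ of $A_0$ and constants $k_0$ and $C$ such that the following holds for each algebraic $A\in O$. Given integers $k\geq k_0$ and $r\geq1$, one can construct in time polynomial in $k+r$ a rooted graph of size $O(r)$ with a root of degree one, together with its root vector $z$, such that $\gamma:=P(v,u,u,u,z,u,u,u)$ satisfies
\[
0<\|z\|\leq C|\gamma|\qquad\text{and}\qquad
\big|\gamma^{-1}P(u,u,u,u,z,u,u,u)-\ii\theta^k\big|\leq C2^{-r}.
\]
Here $P$, $u$, $v$ and $\theta$ are taken at $A$.
\end{proposition}

We first work at $A_0$. Put $\alpha=P(v,u,\dots,u)$ and
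\[
\beta(a)=\alpha^{-1}P(a,u,\dots,u)=a_2+\sum_{j\geq3}\beta_ja_j.
\]
By symmetry the position of $a$ does not matter. To magnify a small neighbourhood of $u$, define the linear map $S_n$ by $S_nu=u$ and $S_nu_j=\theta^nu_j$ for $j\geq2$.

A gadget with an output port of degree one and $s\geq0$ further input ports defines an $s$-linear map to $\C^q$. We call an $s$-linear map $\Psi$ \emph{attainable} if there are such gadgets, with maps $\Psi_n$, and scalars $c_n\neq0$ such that
\begin{equation}\label{eq:attain}
c_nS_n^{-1}\Psi_n(S_n\,\cdot\,,\dots,S_n\,\cdot\,)\to\Psi\qquad\text{as }n\to\infty.
\end{equation}
For $s=0$ these are vectors. Compositions of attainable maps are attainable.

\begin{lemma}\label{lem:affine}
There is a dense set $\Sigma\subseteq\C$ such that for all $t\in\Sigma$ and $l\in\mathbb{Z}$ the linear map
\[
a\mapsto a_1u+\theta^l(\beta(a)+ta_1)v
\]
is attainable.
\end{lemma}
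\begin{proof}
Let $\xi=\ip\one v/\ip\one u$, which is non-zero by (G1). We have $S_n^{-1}x^{(2n)}\to u$, and since $|\tau_j|<|\tau_2|$ for $j\geq3$, also $S_n^{-1}x^{(n+l)}\to u+\xi\theta^lv$. So these vectors are attainable.

Next take the null gadget, with ports $2$ and $3$ as inputs. Close ports $4,\dots,8$ with chains of length $2n$. Attach a chain of length $2n+l$ to port $1$, and use its far end as the output. Up to a scalar, the $j$th coordinate of the output on $(S_na,S_na')$ is
\[
(\tau_j/\tau_1)^{2n+l}\,P(u_j,S_na,S_na',x^{(2n)},\dots,x^{(2n)}).
\]
For $j=1$ this equals $\alpha\theta^n(a_1\beta(a')+a'_1\beta(a))+O(|\theta|^{2n})$, because $P(u,\dots,u)=0$. For $j=2$ it equals $\alpha\theta^{2n+l}a_1a'_1+O(|\theta|^{3n})$. For $j\geq3$ it is $o(|\theta|^{2n})$. Applying $S_n^{-1}$ and dividing by $\alpha\theta^n$, we see that
\[
Q_l(a,a')=(a_1\beta(a')+a'_1\beta(a))u+\theta^la_1a'_1v
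\]
is attainable. Hence so is
\begin{equation}\label{eq:add}
Q_l(Q_0(a,a'),u)=a_1a'_1u+\theta^l(a_1\beta(a')+a'_1\beta(a))v.
\end{equation}

For $l=0$ this map sends $(u+tv,u+t'v)$ to $u+(t+t')v$. So $u+tv$ is attainable for every $t$ in the additive monoid $\Sigma$ generated by the numbers $\xi\theta^l$ with $l\in\mathbb{Z}$. Substituting $a'=u+tv$ in~\eqref{eq:add} gives the maps in the statement.

It remains to see that $\Sigma$ is dense. Fix $l_0$. As $\theta\notin\R$, the numbers $\xi\theta^l$ with $l\geq l_0$ lie in no closed half-plane bounded by a line through $0$. Every complex number is therefore a non-negative real combination of two of them. Rounding the coefficients gives a point of $\Sigma$ within distance $2|\xi||\theta|^{l_0}$, and $l_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tune}]
Fix an integer $L\geq2+\sum_{j\geq3}|\beta_j|$ and a power $\rho$ of $\theta(A_0)$ with $|\rho|\leq1/(4L)$. Choose a finite set $\Sigma_0\subset\Sigma$ in the disk of radius $1/|\rho|+1/2$ around $0$, such that every point of modulus at most $1/|\rho|$ is within $1/2$ of $\Sigma_0$. For $t\in\Sigma_0$ put
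\[
\Phi_t(a)=a_1u+\rho(\beta(a)+ta_1)v.
\]
Consider the cone and the compact set of linear forms
\begin{align*}
\cK&=\{a\neq0\mid |a_j|\leq2|a_1|\text{ for all }j\geq2\},\\
\cL&=\Big\{a\mapsto-\zeta a_1+a_2+\sum_{j\geq3}\zeta_ja_j\ \Big|\ |\zeta|\leq1,\ |\zeta_j|\leq L\Big\}.
\end{align*}
For $a\in\cK$ the vector $\Phi_t(a)$ has first coordinate $a_1$, second coordinate of modulus at most $\frac{13}8|a_1|$, and all other coordinates zero. For $\ell\in\cL$ we have
\[
\ell(\Phi_t(a))=\rho\big(\beta(a)-(\zeta/\rho-t)a_1\big),
\]
and $|\zeta/\rho-t|\leq1/2$ for some $t\in\Sigma_0$. All these bounds leave room to spare. So there is an $\varepsilon>0$ such that any linear maps $\widetilde\Phi_t$ whose matrices are within $\varepsilon$ of those of the $\Phi_t$ have the following properties.
\begin{itemize}
\item[(i)] If $a\in\cK$, then $\widetilde\Phi_t(a)\in\cK$, and its first coordinate has modulus at least $\frac34|a_1|$.
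\item[(ii)] Let $\ell\in\cL$. For every $t$ the coefficient $\rho'$ of $a_2$ in $\ell(\widetilde\Phi_t(a))$ satisfies $0<|\rho'|\leq\frac38$. For at least one $t$ the form $a\mapsto\ell(\widetilde\Phi_t(a))/\rho'$ lies in $\cL$.
\end{itemize}

By Lemma~\ref{lem:affine} the maps $\Phi_t$ are attainable. Fix $n$ so large that the following hold at $A_0$. The rescaled gadget maps $\widetilde\Phi_t$ on the left of~\eqref{eq:attain} are within $\varepsilon/2$ of the $\Phi_t$, with scalars $c_n$ that we may take in $\mathbb{Q}(\ii)$. The vector $a^0=S_n^{-1}x^{(2n)}$ lies in the interior of $\cK$. Finally,
\begin{equation}\label{eq:gamma}
|P(v,u,u,u,S_na,u,u,u)|\geq\tfrac34|\alpha||a_1|\qquad\text{for all }a\in\cK.
\end{equation}

Now let $A$ vary, while keeping $n$, the gadgets, the scalars and the constants $\alpha$, $\beta_j$ and $\rho$ fixed. We take coordinates in the eigenbasis of $T(A)$ and define $S_n$ using $\theta(A)$. By continuity, on a small neighbourhood $O$ of $A_0$ the maps $\widetilde\Phi_t$ satisfy (i) and (ii), we have $a^0\in\cK$, and~\eqref{eq:gamma} holds with $\frac12$ in place of $\frac34$. Consider the linear form
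\[
\ell^*(a)=P(u,u,u,u,S_na,u,u,u)-\ii\theta^kP(v,u,u,u,S_na,u,u,u).
\]
At $A_0$ the first term equals $\alpha\theta^n\beta(a)$. So after shrinking $O$, and for all $k$ larger than some $k_0$, the form $\ell^*$ is a uniformly bounded multiple of a form $\ell_0\in\cL$.

Apply (ii) $r$ times. This gives $t_1,\dots,t_r\in\Sigma_0$ and forms $\ell_1,\dots,\ell_r\in\cL$ with $\ell_{s-1}(\widetilde\Phi_{t_s}(\cdot))=\rho'_s\ell_s$. Put $a=\widetilde\Phi_{t_1}\cdots\widetilde\Phi_{t_r}a^0$. By (i) and (ii),
\[
a\in\cK,\qquad|a_1|\geq(3/4)^r|a^0_1|,\qquad|\ell_0(a)|\leq(3/8)^r|\ell_r(a^0)|.
\]
Hence $|\ell^*(a)|=O(2^{-r}|a_1|)$. Compose the $r$ corresponding gadgets and close the remaining input with a chain of length $2n$. The result is a rooted graph whose root vector $z$ is a non-zero multiple of $S_na$. Both estimates in the proposition now follow from~\eqref{eq:gamma}.

For algebraic $A$ all these computations take place in a fixed number field. They consist of $O(k+r)$ operations on matrices of constant size and comparisons of absolute values, and all numbers involved have $O(k+r)$ bits. So they can be done exactly in polynomial time.
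\end{proof}

\subsection{The reduction}\label{sec:reduction}
\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
By Lemma~\ref{lem:null} it suffices to show that the open set $O$ of Proposition~\ref{prop:tune} is hard. Fix an algebraic $A\in O$. Put $\theta_j=\tau_j/\tau_1$, and let $\kappa<1$ be the largest of the numbers $|\theta|$ and $|\theta_j/\theta|$ with $j\geq3$.

Let $\Gamma$ be a graph with $n$ vertices and maximum degree at most three, such that $\nu(\Gamma)\neq0$. Let $k$ be a sufficiently large constant multiple of $n$. Apply Proposition~\ref{prop:tune} with some $r=O(k)$ for which $2^{-r}\leq|\theta|^{2k}$.

We build a graph $G$ as follows. For each vertex $p$ of $\Gamma$ take a copy of the gadget with tensor $P$, and attach the rooted graph with vector $z$ to port $5$. Reserve one of the ports $1,\dots,4$ for each edge at $p$, and close all remaining ports with chains of length $2k$. For each edge of $\Gamma$ join its two reserved ports by a chain of length $2k$. Then $G$ is simple, has maximum degree at most $\Delta$ and has size $O(n^2)$.

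On each edge of $\Gamma$ expand $T^{2k}=\tau_1^{2k}\sum_j\theta_j^{2k}u_ju_j^{\mathsf T}$, and assign a factor $\theta_j^k$ to each end. This gives
\[
Z_G(A)=c\sum_{j:E(\Gamma)\to[q]}\ \prod_{p\in V(\Gamma)}w_p(j),\qquad
c=(\gamma\theta^k)^n\,\tau_1^{2k|E(\Gamma)|}\big(\tau_1^{2k}\ip\one u\big)^{7n-2|E(\Gamma)|}.
\]
Here $w_p(j)$ is $\gamma^{-1}\theta^{-k}\prod_{e\ni p}\theta_{j(e)}^k$ times the value of $P$ with $u_{j(e)}$ at the port reserved for $e$, with $z$ at port $5$, and with $x^{(2k)}$ at all other ports.

Since $\|z\|\leq C|\gamma|$, these values of $\gamma^{-1}P$ are bounded, and replacing $x^{(2k)}$ by $u$ changes them by $O(|\theta|^{2k})$. By Proposition~\ref{prop:tune} and the symmetry among ports $1,\dots,4$,
\[
w_p(j)=O(\kappa^k)+
\begin{cases}
\ii&\text{if $j(e)=1$ for all edges $e$ at $p$},\\
1&\text{if $j(e)=2$ for one edge at $p$ and $j(e)=1$ for the others},\\
0&\text{otherwise}.
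\end{cases}
\]
Without the error terms, the product over $p$ is non-zero exactly when $j$ equals $2$ on a matching $M$ and $1$ elsewhere. It then equals $\ii^{n-2|M|}=\ii^n(-1)^{|M|}$. There are at most $q^{2n}$ maps $j$, so
\[
Z_G(A)=c\,\ii^n\big(\nu(\Gamma)+O(n2^nq^{2n}\kappa^k)\big).
\]
By the choice of $k$ the error term has modulus at most $10^{-3}$, while $\nu(\Gamma)$ is a non-zero integer. The number $c$ is non-zero and can be computed exactly in polynomial time.

A solution of \textsc{Approx-Arg}$(A)$ for $G$ therefore determines the sign of $\nu(\Gamma)$. A solution of \textsc{Approx-Abs}$(A)$ for the disjoint union of $1000$ copies of $G$ gives $|Z_G(A)|$ within a factor $1.001$, and hence $|\nu(\Gamma)|$ within a factor $1.01$. By Theorem~\ref{thm:matching} both problems are \#P-hard.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main} concerns the zero-free component containing $J$. The proof of Proposition~\ref{prop:finite} obtains decay of correlations by analytic continuation from $J$, so it says nothing about other components of $\cS\setminus\overline{\cC}$. We do not know whether there are any. If there are none, then $\cU\cup\cH$ is dense in $\cS$, which would give a dichotomy on a dense open set of matrices. A similar connectedness statement for the independence polynomial is conjectured in~\cite{dB}.

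Our closures are taken in the space of all symmetric matrices, and the theorems do not restrict to arbitrary subfamilies. For example, in the ferromagnetic Ising model the hard external fields are confined to the unit circle~\cite{BGPR}, so a one-parameter family need not contain an open set of hard parameters. In particular, we do not settle the conjecture of~\cite{GGH} that every individual non-real zero of the Ising model, other than $\pm\ii$, is hard for the same degree bound. It would be interesting to find a version of Theorem~\ref{thm:main} for matrices that are invariant under a given group of permutations of the spins.

\begin{thebibliography}{99}
\bibitem{AK} G. Aladro and S. G. Krantz, \emph{A criterion for normality in $\C^n$}, J. Math. Anal. Appl. 161 (1991).
\bibitem{Bar} A. Barvinok, \emph{Combinatorics and complexity of partition functions}, Algorithms and Combinatorics 30, Springer, 2016.
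\bibitem{BS} A. Barvinok and P. Sober\'on, \emph{Computing the partition function for graph homomorphisms}, Combinatorica 37 (2017). Numbering as in arXiv:1406.1771.
\bibitem{BHR} F. Bencs, J. Huijben and G. Regts, \emph{Approximating the chromatic polynomial is as hard as computing it exactly}, Comput. Complexity 33 (2024).
\bibitem{BPR} F. Bencs, C. Piombi and G. Regts, \emph{On the complex zeros and the computational complexity of approximating the reliability polynomial}, arXiv preprint, 2025.
\bibitem{BGGSind} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg and D. \v{S}tefankovi\v{c}, \emph{Inapproximability of the independent set polynomial in the complex plane}, SIAM J. Comput. 49 (2020).
\bibitem{BGGSmatch} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg and D. \v{S}tefankovi\v{c}, \emph{The complexity of approximating the matching polynomial in the complex plane}, ACM Trans. Comput. Theory 13 (2021). Numbering as in arXiv:1807.04930.
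\bibitem{dB} D. de Boer, P. Buys, L. Guerini, H. Peters and G. Regts, \emph{Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial}, Math. Proc. Cambridge Philos. Soc. 176 (2024).
\bibitem{BGPR} P. Buys, A. Galanis, V. Patel and G. Regts, \emph{Lee--Yang zeros and the complexity of the ferromagnetic Ising model on bounded-degree graphs}, Forum Math. Sigma 10 (2022).
\bibitem{CCL} J.-Y. Cai, X. Chen and P. Lu, \emph{Graph homomorphisms with complex values: a dichotomy theorem}, SIAM J. Comput. 42 (2013).
\bibitem{Fuj} H. Fujimoto, \emph{Extensions of the big Picard's theorem}, T\^ohoku Math. J. 24 (1972).
\bibitem{GGH} A. Galanis, L. A. Goldberg and A. Herrera-Poyatos, \emph{The complexity of approximating the complex-valued Ising model on bounded degree graphs}, SIAM J. Discrete Math. 36 (2022).
\bibitem{GSV} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda, \emph{Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region}, J. ACM 62 (2015).
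\bibitem{Gre} M. L. Green, \emph{Holomorphic maps into complex projective space omitting hyperplanes}, Trans. Amer. Math. Soc. 169 (1972).
\bibitem{PR17} V. Patel and G. Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM J. Comput. 46 (2017).
\bibitem{PR22} V. Patel and G. Regts, \emph{Approximate counting using Taylor's theorem: a survey}, arXiv:2212.08143, 2022.
\bibitem{Reg} G. Regts, \emph{Absence of zeros implies strong spatial mixing}, Probab. Theory Related Fields 186 (2023).
\bibitem{TTH} D. D. Thai, P. N. T. Trang and P. D. Huong, \emph{Families of normal maps in several complex variables and hyperbolicity of complex spaces}, Complex Var. Theory Appl. 48 (2003).
\bibitem{YL} C. N. Yang and T. D. Lee, \emph{Statistical theory of equations of state and phase transitions. I. Theory of condensation}, Phys. Rev. 87 (1952).
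\end{thebibliography}
\end{document}
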